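# A SHORT PROOF OF THE $q$-ANALOGUE OF BRION'S FORMULA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give an elementary proof of the Anderson–Shah formula for the $q$-weighted enumeration of lattice points in a smooth polytope. The formula is a linear combination of $q$-shifts of Brion's formula. The proof also shows that the range of summation in the original statement must be enlarged: as printed, the identity holds precisely for products of simplices.

## 1. INTRODUCTION

Brion's formula [Br88] converts a sum over the lattice points of a polytope into a sum over its vertices. It applies when the summand is an exponential function of the lattice point, and so, by linearity, when the summand is a superposition of exponentials. Write $(y;q)_b=\prod_{l=0}^{b-1}(1-yq^l)$. An identity of Euler says that $1/(q;q)_b$ is such a superposition:

$$(*)\qquad \frac1{(q;q)_b}=\frac1{(q;q)_\infty}\sum_{k\ge0}\frac{(q^k)^b}{(q^{-1};q^{-1})_k}.$$

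In this note, we use $(*)$ to prove the $q$-analogue of Brion's formula found by Anderson and Shah [AS23, Theorems 1 and 4.4], in a corrected form.

We follow their notation. Let $M$ and $N$ be dual lattices of rank $n$, and let

$$P=\{u\in M_{\mathbb R}\mid b_i(u)\ge0\text{ for }1\le i\le r\},\qquad b_i(u)=\langle u,v_i\rangle+a_i,$$

be an $n$-dimensional polytope with $r$ facets, primitive inward normals $v_i\in N$, and $a_i\in\mathbb Z$. For $p$ in the vertex set $V(P)$, put $I(p)=\{i\mid b_i(p)=0\}$. We assume $P$ is *smooth*, so that the $v_i$ with $i\in I(p)$ form a basis of $N$. The dual basis $u_i(p)$ consists of the primitive edge vectors at $p$. The generating function to be computed is

$$F_P(x)=\sum_{u\in P\cap M}\frac{x^u}{(q;q)_{b_1(u)}\cdots(q;q)_{b_r(u)}}.$$

Let $A=\{d\in\mathbb Z^r\mid\sum d_iv_i=0\}$, and write $a\cdot d=\sum a_id_i$. We need the subsets

$$A_+=\{d\in A\mid d_j\ge0\text{ for all }j\},\qquad A_p=\{d\in A\mid d_j\ge0\text{ for all }j\notin I(p)\}.$$

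For $d\in A_p$, set

$$\mathsf J_{d,p}=\prod_{i\in I(p)}\frac1{(x^{u_i(p)}q^{-1};q^{-1})_{d_i}}\prod_{j\notin I(p)}\frac1{(q^{-1};q^{-1})_{d_j}}.$$

Negative subscripts have their usual meaning, $(y;t)_{-m}=\prod_{l=1}^m(1-yt^{-l})^{-1}$, so that

$$(yq^{-1};q^{-1})_m\,(y;q)_\infty=(yq^{-m};q)_\infty\qquad\text{for all }m\in\mathbb Z.\tag{1}$$

Throughout, $0<|q|<1$. A point $x\in\operatorname{Hom}(M,\mathbb C^*)$ is *generic* if no $x^{u_i(p)}$ is an integer power of $q$.

**Theorem 1.** *For every smooth polytope $P$,*

$$F_P(x)=\frac1{(q;q)_\infty^{r-n}}\sum_{p\in V(P)}\ \sum_{d\in A_p}\frac{x^p\,q^{a\cdot d}\,\mathsf J_{d,p}}{\prod_{i\in I(p)}(x^{u_i(p)};q)_\infty}.\tag{2}$$

*The series converges absolutely for generic $x$. The identity also holds for formal power series in $q$ whose coefficients are rational functions of $x$.*

If $\sum v_i=0$, then $\sum_i b_i(u)=|a|:=\sum a_i$ for all $u$. Multiplying (2) by $(q;q)_{|a|}$ then turns the weights into $q$-multinomial coefficients, which is the form taken in [AS23, Theorem 1].

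There is one difference between (2) and the formula printed in [AS23], where the inner sum runs over $A_+$. That version is false in general. It already fails for the hexagon of [AS23, Figure 1], as we check directly in Example 4.1. Our second result shows that Theorem 1 contains the printed statement in every case where the latter is true.

**Theorem 2.** *For a smooth polytope $P$, the following are equivalent:*

1. *Formula (2) holds with $A_+$ in place of each $A_p$.*
2. *$A_p=A_+$ for every vertex $p$.*
3. *$P$ is lattice equivalent to a product of dilated standard simplices.*

The argument in [AS23], the only earlier one we know, computes an equivariant Euler characteristic on an ind-variety of toric quasimaps in two ways. One computation uses Demazure vanishing, and the other uses Atiyah–Bott localization. Our proof of Theorem 1 needs no algebraic geometry. We expand the weights by $(*)$, apply Brion's formula to each term, and sum a partial fraction series. The classical ingredients are proved in Section 2, and the calculation is in Section 3. Section 4, on the range of summation, is not needed for Theorem 1.

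Passing from exponential sums to other weights is a standard device in Euler–Maclaurin theory [BV97, KSW07]. Beck and Kunze substitute powers of $q$ into Brion's formula to study Chapoton's $q$-Ehrhart polynomials [BK25]. For projective space, the link between quasimaps and $q$-Gamma functions appears in work of Gerasimov, Lebedev and Oblezin [GLO08]. The sets $A_p$ are not new either: they are Givental's ranges of summation for the fixed-point restrictions of the toric K-theoretic $I$-function [G15].

## 2. EULER'S SERIES AND BRION'S FORMULA

Both lemmas in this section are classical, and we include proofs to keep the note self-contained. For $k\ge0$, put

$$c_k=\frac1{(q;q)_\infty\,(q^{-1};q^{-1})_k}=\frac{(-1)^kq^{k(k+1)/2}}{(q;q)_\infty\,(q;q)_k}.$$

The second expression shows that $\sum|c_k|<\infty$. The following identities are forms of Euler's expansions [GR04, §1.3].

**Lemma 2.1.** *For $y\notin\{1,q^{-1},q^{-2},\dots\}$ and integers $b\ge0$,*

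$$\text{(a)}\quad\sum_{k\ge0}\frac{c_k}{1-yq^k}=\frac1{(y;q)_\infty},\qquad\qquad\text{(b)}\quad\sum_{k\ge0}c_kq^{kb}=\frac1{(q;q)_b}.$$

*Proof.* Partial fractions give

$$\frac1{(y;q)_{m+1}}=\sum_{k=0}^m\frac1{(q^{-1};q^{-1})_k\,(q;q)_{m-k}}\cdot\frac1{1-yq^k}.$$

Letting $m\to\infty$ proves (a), by dominated convergence.

Let $h(b)$ be the sum in (b). Taking $y=0$ in (a) gives $h(0)=1$. Since $(1-q^{-k})c_k=c_{k-1}$ for $k\ge1$, we have $h(b)-h(b-1)=q^bh(b)$ for $b\ge1$. Now (b) follows by induction. □

The next proof combines the familiar cancellation of poles along edges with the expansions of Lawrence and Varchenko (see [BHS09]).

**Lemma 2.2** (Brion). *As rational functions,*

$$\sum_{u\in P\cap M}x^u=\sum_{p\in V(P)}B_p,\qquad\text{where }B_p=\frac{x^p}{\prod_{i\in I(p)}(1-x^{u_i(p)})}.$$

*Proof.* First, $B=\sum B_p$ is a Laurent polynomial. Its only possible poles lie along the irreducible hypersurfaces $x^w=1$, for primitive edge vectors $w$. The terms with such a pole come in pairs, indexed by the endpoints $p,p'$ of the edges parallel to $w$. Order each pair so that $p'-p$ is a positive multiple of $w$, and let $K=I(p)\cap I(p')$. Then

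$$(1-x^w)(B_p+B_{p'})=\frac{x^p}{\prod_{i\in K}(1-x^{u_i(p)})}-\frac{x^{p'+w}}{\prod_{i\in K}(1-x^{u_i(p')})}.$$

For $i\in K$, the vector $u_i(p')-u_i(p)$ is orthogonal to all $v_l$ with $l\in K$, so it lies in $\mathbb Zw$. The right side therefore vanishes along $x^w=1$, and the pole cancels.

To find the coefficient of $x^u$ in $B$, take any $\xi\in N_{\mathbb R}$ orthogonal to no edge. Expand each factor $1/(1-x^w)$ as $\sum_{m\ge0}x^{mw}$ if $\langle w,\xi\rangle>0$, and as $-\sum_{m<0}x^{mw}$ otherwise. All these series converge absolutely when $\log|x|=-\xi$, so the expansions of the $B_p$ add up to $B$ coefficient by coefficient.

If $u\notin P$, choose $\xi$ with $\langle u,\xi\rangle<\langle p,\xi\rangle$ for all vertices $p$. Then $x^u$ occurs in none of the expansions. If $u\in P$, then $u=p+\sum_{i\in I(p)}b_i(u)u_i(p)$ with all $b_i(u)\ge0$. So $x^u$ occurs in $B_p$ exactly when all $\langle u_i(p),\xi\rangle$ are positive, and then with coefficient $1$. This happens at just one vertex, the one minimizing $\xi$. □

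## 3. LATTICE POINTS AND $q$-SHIFTS

For $v\in N$, define the shifted point $q^vx$ by $(q^vx)^u=q^{\langle u,v\rangle}x^u$. If $x$ is generic, the number

$$\epsilon=\inf\{\,|1-x^{u_i(p)}q^m| : p\in V(P),\ i\in I(p),\ m\in\mathbb Z\,\}$$

is positive, and it is unchanged by shifts.

*Proof of Theorem 1.* For $k\in\mathbb Z_{\ge0}^r$, write $v(k)=\sum k_jv_j$. Apply Lemma 2.1(b) to each of the $r$ factors in the weight of $u$, and then apply Lemma 2.2 at the point $q^{v(k)}x$:

$$\begin{aligned}F_P(x)&=\sum_{k}c_{k_1}\cdots c_{k_r}\,q^{a\cdot k}\sum_{u\in P\cap M}(q^{v(k)}x)^u\\&=\sum_{p\in V(P)}x^p\sum_k\frac{c_{k_1}\cdots c_{k_r}\,q^{\sum_jk_jb_j(p)}}{\prod_{i\in I(p)}\bigl(1-x^{u_i(p)}q^{\langle u_i(p),v(k)\rangle}\bigr)}.\end{aligned}\tag{3}$$

The last series converges absolutely, because $b_j(p)\ge0$ and each denominator has modulus at least $\epsilon^n$.

Fix $p$. Since the $v_i$ with $i\in I(p)$ form a basis of $N$, each choice of the $k_j\ge0$ for $j\notin I(p)$ extends to a unique $d\in A$, namely

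$$d_j=k_j\quad(j\notin I(p)),\qquad d_i=-\sum_{j\notin I(p)}k_j\langle u_i(p),v_j\rangle\quad(i\in I(p)).$$

The vectors obtained in this way are exactly the elements of $A_p$. In terms of $d$,

$$\langle u_i(p),v(k)\rangle=k_i-d_i,\qquad\sum_jk_jb_j(p)=\sum_jd_jb_j(p)=a\cdot d.$$

The second formula uses $b_i(p)=0$ for $i\in I(p)$, together with $\sum d_jv_j=0$.

Each remaining index $k_i$, for $i\in I(p)$, now enters (3) only through the factor $c_{k_i}/(1-x^{u_i(p)}q^{k_i-d_i})$. Summing over these indices by Lemma 2.1(a), we get

$$F_P(x)=\sum_{p\in V(P)}\sum_{d\in A_p}\mathsf S_{d,p},\qquad\mathsf S_{d,p}=\frac{x^p\,q^{a\cdot d}\prod_{j\notin I(p)}c_{d_j}}{\prod_{i\in I(p)}(x^{u_i(p)}q^{-d_i};q)_\infty}.\tag{4}$$

By (1) and the definition of $c_k$, this is (2). The formal version follows from the next lemma. □

Each $\mathsf S_{d,p}$ expands as a power series in $q$ of order at least $\sum_{j\notin I(p)}d_j$. So any subseries of (4) also makes sense formally.

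**Lemma 3.1.** *A subseries of (4) equals $F_P$ formally if and only if it equals $F_P(x)$ for all $0<|q|<1$ and all generic $x$.*

*Proof.* Lemma 2.1(a) and the inequality $a\cdot d\ge0$ give

$$|\mathsf S_{d,p}|\le|x^p|\,\Bigl(\epsilon^{-1}\sum_k|c_k|\Bigr)^n\prod_{j\notin I(p)}|c_{d_j}|.\tag{5}$$

Let $U$ be the set of points of the compact torus $|x|=1$ at which no $x^{u_i(p)}$ equals $1$. Fix $x\in U$ and $\rho<1$. For $0<|q|\le\rho$, the number $\epsilon$ is bounded below, and $|c_k|\le\rho^k/(\rho;\rho)_\infty^2$. So the subseries converges uniformly in $q$, and its Taylor coefficients may be computed term by term. As $U$ is Zariski dense, the formal identity is equivalent to the numerical identity for $x\in U$.

For fixed $q$, (5) shows that the subseries is holomorphic on the connected open set of generic $x$. A holomorphic function there is determined by its values on $U$. □

**Remark 3.2.** The proof also covers the extension to arbitrary lattice polytopes proposed in [AS23, Remark 4.5]. Take a smooth complete fan refining the normal fan of $P$, with primitive ray generators $v_i$, and put $a_i=-\min_P\langle\,\cdot\,,v_i\rangle$. Index the outer sum in (2) by the maximal cones $\sigma$. Each has a set of rays $I(\sigma)$, a dual basis $u_i(\sigma)$, and an associated vertex $p_\sigma=-\sum_{i\in I(\sigma)}a_iu_i(\sigma)$.

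In Lemma 2.2, one pairs cones across the walls orthogonal to $w$. Their vertices still differ by an element of $\mathbb Zw$, and the cone containing $\xi$ takes the place of the minimizing vertex. The calculation (3)–(4) is unchanged.

## 4. THE RANGE OF SUMMATION

We now compare (2) with the sum over $A_+$. By Lemma 3.1, it does not matter whether the latter is read formally or numerically.

*Proof of Theorem 2.* Theorem 1 shows that condition 2 implies condition 1. Conversely, assume condition 1. Since $A_+$ is contained in every $A_{p'}$, subtracting from (4) gives

$$\sum_{p'\in V(P)}\ \sum_{d\in A_{p'}\smallsetminus A_+}\mathsf S_{d,p'}=0.$$

Fix a vertex $p$, and let $\eta=\sum_{i\in I(p)}v_i$. Replace $x$ by $q^{t\eta}x$, divide by $(q^{t\eta}x)^p$, and let $t\to\infty$ through the integers. By (5), we may take the limit term by term. The terms with $p'\ne p$ tend to $0$, since $\langle p'-p,\eta\rangle>0$. In the terms with $p'=p$, the infinite products in the denominator of (4) tend to $1$, since $\langle u_i(p),\eta\rangle=1$. Hence

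$$\sum_{d\in A_p\smallsetminus A_+}\ \prod_{j\notin I(p)}\frac{(-1)^{d_j}q^{\,b_j(p)d_j+d_j(d_j+1)/2}}{(q;q)_{d_j}}=0.\tag{6}$$

The monoid $A_p$ is freely generated by the elements $\delta^j$, for $j\notin I(p)$, whose coordinates outside $I(p)$ are $1$ at $j$ and $0$ elsewhere. If $d\in A_p\smallsetminus A_+$, then $\delta^j\notin A_+$ for some $j$ with $d_j>0$. The order in $q$ of a term of (6) is strictly increasing in each $d_j$, so all terms of least order are indexed by generators. Each of these has leading coefficient $-1$, so they cannot cancel. The sum must therefore be empty, which is condition 2.

Next assume condition 2. The generators $\delta^j$ are then the irreducible elements of $A_+$, so the set of generators does not depend on $p$. Given an index $l$, choose a vertex off the $l$th facet. We see that exactly one generator has nonzero $l$th coordinate, and that this coordinate is $1$. So the generators, which form a basis of $A$, are the indicator vectors of the blocks of a partition of $\{1,\dots,r\}$. The map $u\mapsto(b_i(u))_i$ identifies $M$ with $\{b\in\mathbb Z^r\mid b-a\perp A\}$, and it identifies $P$ with

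$$\Bigl\{b\in\mathbb R_{\ge0}^r\ \Big|\ \sum_{i\in K}b_i=\sum_{i\in K}a_i\text{ for every block }K\Bigr\}.$$

This is condition 3.

Finally, for a product as in condition 3, group the facets into blocks according to the factor they come from. Then $A$ consists of the vectors that are constant on blocks, and each vertex misses one facet from each block. So $A_p=A_+$ for all $p$. □

In toric language, the equivalence of conditions 2 and 3 corresponds to Fujino and Sato's characterization of products of projective spaces by the equality of their nef and effective cones [FS09].

The following counterexample is independent of Theorems 1 and 2.

**Example 4.1.** Let $P$ be the hexagon with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(2,2)$, $(1,2)$, $(0,1)$. It is smooth, and $\sum v_i=0$. Number its edges counterclockwise modulo $6$, starting from the bottom. All $b_i$ equal $1$ at $(1,1)$, so $a\cdot d=\sum d_i$ for $d\in A$. A nonzero $d\in A_+$ has at least two positive coordinates, so $q^4$ divides $q^{a\cdot d}\mathsf J_{d,p}$. The sum over $A_+$ thus reduces modulo $q^4$ to

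$$\frac1{(q;q)_\infty^4}\sum_p\frac{x^p}{\prod_{i\in I(p)}(x^{u_i(p)};q)_\infty}.\tag{7}$$

Put $g_m=1/(q;q)_m$ for $0\le m\le\infty$, and $g_m=0$ for $m<0$. Expand the coefficient of each power of $q$ in a direction $\xi$, as in Lemma 2.2. By Lemma 2.1, the coefficient of $x^{mw}$ in $1/(x^w;q)_\infty$ is $g_m$ if $\langle w,\xi\rangle>0$, and $g_m-g_\infty$ otherwise. Each edge descends from exactly one endpoint, and exactly one vertex has two descending edges. So the coefficient of $x^u$ in the sum over $p$ in (7) is

$$\sum_ig_{b_i(u)}g_{b_{i+1}(u)}-g_\infty\sum_ig_{b_i(u)}+g_\infty^2.$$

At $u=(-1,0)$, the $b_i(u)$ are $0,2,3,2,0,-1$. Since $g_3\equiv g_\infty\pmod{q^4}$, this coefficient is congruent to $2(g_2-g_\infty)\equiv-2q^3$. But $u\notin P$, so $x^u$ does not occur in $F_P$.

**Remark 4.2.** The discrepancy comes from the list of torus-fixed points in [AS23, Propositions 3.2 and 4.2]. In the coordinates used there, every $d\in A_p$ gives a fixed quasimap, with $f_j=t^{d_j}$ for $j\notin I(p)$ and $f_i=0$ for $i\in I(p)$. Only those with $d\in A_+$ are listed.

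For the hexagon, the relation $v_{i-1}-v_i+v_{i+1}=0$ gives an element of $A_p\smallsetminus A_+$ at both endpoints $p,p'$ of the $i$th edge. The two corresponding terms of (4) add up to

$$q^3\bigl(x^{2p-p'}+x^p+x^{p'}+x^{2p'-p}\bigr)+O(q^4).$$

The exponent $(-1,0)$ arises from two edges, and this cancels the $-2q^3$ found above.
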